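# Ballistic modes of two drift waves: explicit arcs, sharp size and density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballistic modes of the two-wave $E\times B$ Hamiltonian have been located by processing images of Poincaré sections, and were seen only on two thin arcs in the plane of amplitude and phase. We replace the image by equations for the phases at which an orbit passes successive separatrices. These have no resolution limit, and they give three rigorous results for a small amplitude ratio $\varepsilon$. At every frequency there are infinitely many arcs of ballistic modes, with an explicit asymptotic shape. On these arcs the mean square displacement is of order $\varepsilon t^2/\ln(1/\varepsilon)$, the largest order possible. For fast waves, ballistic modes occur for an open and dense set of small amplitudes.

## 1 Introduction

Transport in a periodic Hamiltonian system is usually described by the exponent $\gamma$ with which the mean square displacement (MSD) grows. A ballistic mode is an island whose orbits drift at a common nonzero velocity. One such island, however small, forces $\gamma=2$ for a uniform ensemble. Failing to see an island therefore says little about the long-time transport regime.

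Bósio, Caldas, Viana and Elskens [1] detect these modes by segmenting an image of the Poincaré section and testing one orbit per segment. For the two-wave model of the plasma edge [2, 3], they report superdiffusion only on two thin arcs in the plane of the amplitude and phase of the second wave. They note that islands smaller than their filter are lost. Later work on this model, with other wavenumbers, also finds anomalous exponents numerically [4].

The natural analytical tool is the separatrix map [5, 6]. It has been applied to vortex lattices [7], and it explains why the chaotic layer repeats periodically in the logarithm of the perturbation [8]. Accelerator islands at special amplitudes were obtained in related systems in [9, 10]. The width of the layer and islands near separatrices were studied rigorously in [11, 12]. Duarte proved that elliptic islands occur for a dense set of large parameters of the standard map [13], and densely in certain parameter intervals near a homoclinic tangency [14]. To our knowledge, no existence theorem for ballistic islands was available for the two-wave flow, and the results above do not give density over a full range of its amplitudes.

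In this paper we prove three statements about that flow, for a weak second wave and phases without a transport barrier.

1. At every frequency, infinitely many explicit arcs carry ballistic islands (Theorem 1). Such windows are expected from [8–10]; we locate them and prove nonlinear stability.
2. These islands attain the largest possible speed to leading order, and the largest possible order of the MSD (Theorem 2).
3. At high frequency, ballistic islands exist for an open and dense set of amplitudes (Theorem 3).

The first statement shows that the list of arcs in [1] is incomplete, whatever the wave velocity. The third shows that superdiffusion can be topologically typical.

Section 2 derives the phase equations and a criterion for islands. Section 3 proves the first two statements, Section 4 proves the third, and Section 5 discusses their scope.

## 2 The method

The Hamiltonian of [1] is $A_1\sin kx\cos ky+A_2\sin(kx+\theta)\cos k(y-ut)$. With unit of length $1/k$ and unit of time $1/(k^2A_1)$, it becomes

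$$H=H_0+\varepsilon H_1,\qquad H_0=\sin x\cos y,\qquad H_1=\sin(x+\theta)\cos(y-\omega t). \tag{1}$$

Here $\dot x=-\partial_yH$, $\dot y=\partial_xH$, $\varepsilon=A_2/A_1>0$ and $\omega=u/(kA_1)>0$.

If $\theta\in\pi\mathbb Z$, the lines $x\in\pi\mathbb Z$ are barriers to radial transport [3]. Adding $\pi$ to $\theta$ amounts to a time shift. We therefore let $\theta$ range over an arbitrary fixed compact set $\Theta\subset(0,\pi)$. Positive constants $c,C$ may change from line to line, but never depend on $\varepsilon$ or $\theta$.

Averages are taken over uniform initial conditions in $[0,2\pi)^2$. By the ergodic theorem, the radial velocity $v=\lim (x(t)-x(0))/t$ exists almost everywhere. By bounded convergence,

$$\mathcal B:=\lim_{t\to\infty}t^{-2}\big\langle (x(t)-x(0))^2\big\rangle=\langle v^2\rangle .$$

A *ballistic island* is an invariant tube around an elliptic periodic orbit on the torus, in which every orbit satisfies $x(t)=vt+O(1)$ with the same $v\ne0$. Its presence gives $\mathcal B>0$, hence $\gamma=2$.

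We use two classical theorems of Moser.

*Normal form* ([15]; see [6] for its use with parameters). Consider a real-analytic, time-periodic Hamiltonian with one degree of freedom, analytic in parameters. Near a hyperbolic periodic orbit with positive multipliers, a time-periodic canonical change of variables turns it into a function $\Lambda(pq)$, with $\Lambda(0)=0$ and $\Lambda'(0)>0$. The change is analytic in the variables and parameters. It is independent of $t$ when the system is autonomous and the orbit is an equilibrium.

*Twist theorem* [16]. Let $\Omega$ be smooth, with $\Omega'\neq0$ on a closed interval. There are $\ell$ and $c>0$ with the following property. Suppose a map of the annulus is within $cd$, in $C^\ell$, of
$$(\vartheta,\eta)\mapsto(\vartheta+\alpha+d\,\Omega(\eta),\,\eta),\qquad \alpha\in\mathbb R,\quad 0<d\le1,$$
and every loop close to a circle $\eta=\text{const}$ meets its image. Then the map has an invariant circle going around the annulus.

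The separatrices of $H_0$ form a square grid with saddles at its vertices. A nearby orbit follows an edge, turns through a right angle at a saddle, and follows the next edge. We apply the normal form at every saddle, with the same chart at saddles related by the symmetries $(x,y)\mapsto(x+\pi,y\pm\pi)$. In each chart the quantities

$$E=\Lambda(pq),\qquad T^-=t+\frac{\ln|p|}{\Lambda'},\qquad T^+=t-\frac{\ln|q|}{\Lambda'}$$

are conserved, and $E=H_0$ at $\varepsilon=0$. The sign of $E$ decides the direction of the turn.

We extend $(T^-,E)$ along the incoming edges and $(T^+,E)$ along the outgoing edges by the flow. We also add constants so that, on the unperturbed separatrices, $T^\pm$ is the time of passing the midpoint of the edge. The following lemma is the usual separatrix map, in the form we need.

**Lemma 1.** *Let $(\phi,h)$ be the value of $(\omega T^+,E/\varepsilon)$ on an edge, and $(\phi',h')$ its value on the next edge. On compact sets where $h+M(\phi)\ne0$,*

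$$h'=h+M(\phi)+O(\varepsilon),\qquad \phi'=\phi+\omega\ln\frac{4}{\varepsilon|h'|}+O(\varepsilon|\ln\varepsilon|). \tag{2}$$

*Here $M$ is the Melnikov integral*
$$M(\phi)=\int_{\mathbb R}(\partial_yH_0\,\partial_xH_1-\partial_xH_0\,\partial_yH_1)\,d\tau$$
*along the edge, with $\tau=0$ at its midpoint and $\omega t=\phi+\omega\tau$. The remainders are $2\pi$-periodic in $\phi$. The same bounds hold for their derivatives of any fixed order in $\phi,h,\theta,\ln\varepsilon$. The map preserves $d\phi\wedge dh$.*

*Proof.* Area preservation follows from $dp\wedge dq-dE\wedge dt=dT^\pm\wedge dE$.

At a saddle, $T^+-T^-=\text{const}-\ln|pq|/\Lambda'(pq)$, and $\Lambda'(0)=1$ when $\varepsilon=0$. The constant is fixed by the unperturbed quarter period,
$$\int_{\arcsin|E|}^{\pi/2}(\sin^2x-E^2)^{-1/2}dx=\ln(4/|E|)+o(1).$$
Hence

$$T^+-T^-=\ln(4/|E|)+g_1\ln|E|+g_2, \tag{3}$$

where $g_1,g_2$ are smooth in $(E,\varepsilon,\theta)$ and vanish at $E=\varepsilon=0$.

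The passage from one chart to the next takes bounded time, so $(T^+,E)\mapsto(T^-,E')$ is smooth in all variables and parameters. At $\varepsilon=0$ we have $E'=E$ and $T^-=T^++O(E)$.

Write $E=H_0+\varepsilon E_1+O(\varepsilon^2)$. Conservation of $E$ shows that, along an unperturbed orbit, $\dot E_1$ is minus the integrand of $M$. Also $E_1=0$ at the saddle, because $E$ vanishes on the perturbed periodic orbit and $\nabla H_0$ vanishes at the saddle. Integrating from both ends of the edge gives
$$E'=E+\varepsilon M+O(\varepsilon^2+\varepsilon|E|).$$
Substituting $E=\varepsilon h$ here and $E'=\varepsilon h'$ in (3) proves (2), with its derivative bounds. ∎

Two edges suffice to build radial flights. The vertical edge $V$ has $x=0$, $\sin y=\tanh\tau$ and $\cos y=\operatorname{sech}\tau$. The horizontal edge $W$ has $y=\pi/2$, $\sin x=\operatorname{sech}\tau$ and $\cos x=-\tanh\tau$. Their Melnikov integrands are, respectively,

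$$\sin\theta\operatorname{sech}\tau\,[\tanh\tau\cos\omega t-\operatorname{sech}\tau\sin\omega t],\qquad
\operatorname{sech}\tau\,[\cos\theta\tanh\tau+\sin\theta\operatorname{sech}\tau]\sin\omega t .$$

Put
$$m_1=\int_{\mathbb R}\operatorname{sech}\tau\tanh\tau\sin\omega\tau\,d\tau=\frac{\pi\omega}{\cosh(\pi\omega/2)},\qquad
m_2=\int_{\mathbb R}\operatorname{sech}^2\tau\cos\omega\tau\,d\tau=\frac{\pi\omega}{\sinh(\pi\omega/2)}.$$
Then $M_V=-a\sin\phi$ and $M_W=b\sin(\phi+\beta)$, where

$$a=(m_1+m_2)\sin\theta,\qquad be^{i\beta}=m_2\sin\theta+i\,m_1\cos\theta,\qquad b>0,\quad |\beta|<\pi/2. \tag{4}$$

An orbit with $h>0$ after $V$ turns onto $W$. If $h<0$ after $W$, it turns onto $V+(\pi,\pi)$. We call an orbit that repeats this pattern a *staircase*.

Number its edges by $j\in\mathbb Z$, with vertical edges even. For even $j$, set $\psi_j=\phi_j+\pi$ and $a_j=a$. For odd $j$, set $\psi_j=\phi_j+\beta+\pi$ and $a_j=b$. Define

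$$r_j=\frac4\varepsilon\exp\frac{\psi_j-\psi_{j+1}+(-1)^j\beta}{\omega}. \tag{5}$$

Suppose the $r_j$ lie in a compact subset of $(0,\infty)$. By (2) and the implicit function theorem, $\psi_j$ and $\psi_{j+1}$ determine the energies before and after step $j$:
$$(-1)^jh=r_j-a_j\sin\psi_j+o(1),\qquad (-1)^jh'=r_j+o(1).$$
Matching consecutive steps shows that such staircases are exactly the solutions of

$$\mathcal E_j:=r_{j-1}+r_j-a_j\sin\psi_j+e_j=0. \tag{6}$$

The remainder $e_j$ is a smooth function of $\psi_{j-1},r_{j-1},\psi_j,r_j,\theta,\ln\varepsilon$. It is periodic in the phases, its form depends only on the parity of $j$, and it tends to zero with all derivatives as $\varepsilon\to0$.

A solution with $\psi_{j+2N}=\psi_j+2\pi n$ is a fixed point of an area-preserving *return map*, made of $2N$ steps followed by the phase shift $-2\pi n$. Every orbit in a small invariant disc around it advances by $N\pi$ in $x$ per time $2\pi n/\omega$, up to a bounded total error. If the fixed point is elliptic, such a disc therefore generates a ballistic island with

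$$v=N\omega/(2n). \tag{7}$$

It remains to produce invariant discs. We say that a system of equations depending on $\nu$ has a *fold* if the implicit function theorem reduces it to one equation $G(s,\nu)=0$ with
$$G=G_s=0,\qquad G_{ss}G_\nu\neq0$$
at some point. This property does not depend on which unknowns are eliminated. A fold of the periodic equations (6) is thus a fold of the fixed-point equations of the return map. The next lemma is the familiar saddle-centre scaling; compare [17].

**Lemma 2.** *Let the fixed-point equations of a smooth area-preserving family $F_\nu$ have a fold at $\nu=0$. For all small $\nu\ne0$ on the side where solutions exist, $F_\nu$ has an elliptic fixed point inside an invariant disc of area at least $c|\nu|^{5/4}$. For each such $\nu$, the same holds for all area-preserving maps sufficiently $C^\ell$-close to $F_\nu$. The constants are uniform in compact families of folds.*

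*Proof.* At the fold, $DF_0-I$ has rank one and $\det DF_0=1$, so $DF_0$ is a Jordan block. In suitable linear coordinates,
$$F_\nu(q,p)=(q+p+\cdots,\;p+c_1\nu+c_2q^2+\cdots),$$
and the fold conditions give $c_1c_2\neq0$.

Put $|\nu|=d^4$, $q=d^2Q$ and $p=d^3P$. On bounded sets the map becomes
$$(Q,P)\mapsto\big(Q+dP,\;P+d(c_2Q^2\pm c_1)\big)+O(d^2)\quad\text{in }C^\ell,$$
with $\pm c_1c_2<0$. This is within $O(d^2)$ of the time-$d$ flow of $\ddot Q=c_2Q^2\pm c_1$.

That flow has a centre inside a separatrix loop. Its period diverges at the loop, so its frequency has nonzero derivative on some annulus. A loop in this annulus and its image enclose equal areas, and hence meet. The twist theorem now gives an invariant circle for small $d$. It encloses an area of order $d^5$ in $(q,p)$.

The centre persists as a fixed point. There the derivative is $I+dA$ with $\det A>0$, and area preservation gives the trace $2-d^2\det A$. So the point is elliptic. The whole argument tolerates a further $O(d^2)$ perturbation of the rescaled map. ∎

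## 3 Application - Arcs of ballistic modes

The shortest staircases, with $N=1$, can be found explicitly. With $a,b,\beta$ from (4), define

$$f(\xi)=\frac{8\,|a+be^{i\xi}|}{ab\,\sin\xi}\,\cosh\frac{\xi-\beta}{\omega},\qquad \Gamma(\theta)=\min_{0<\xi<\pi}f(\xi). \tag{8}$$

**Theorem 1.** *Fix any $\omega>0$. There is $\nu_0>0$ with the following property. For each $\nu_1\in(0,\nu_0)$, all sufficiently large odd $n$ and all $\theta\in\Theta$, the flow (1) with*

$$\varepsilon=\Gamma(\theta)\,e^{\nu-\pi n/\omega},\qquad \nu_1\le\nu\le\nu_0, \tag{9}$$

*has a ballistic island of velocity $\omega/(2n)$. Its orbits occupy an area at least $c\,\varepsilon\ln(1/\varepsilon)$, and $\mathcal B\ge c\,\varepsilon/\ln(1/\varepsilon)$, with $c$ independent of $n$.*

*Proof.* We first show that the minimum in (8) is attained and nondegenerate. We have
$$\left|\frac{d^2}{d\xi^2}\ln|a+be^{i\xi}|\right|\le\frac{ab}{|a+be^{i\xi}|^2}\le\frac1{2+2\cos\xi}<\frac1{\sin^2\xi}=-\frac{d^2}{d\xi^2}\ln\sin\xi .$$
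Since $\ln\cosh$ is convex, $(\ln f)''>0$.

The function $f$ diverges at $0$, and also at $\pi$ unless $a=b$. If $a=b$, then $|a+be^{i\xi}|/\sin\xi=a/\sin(\xi/2)$, so
$$(\ln f)'(\pi)=\omega^{-1}\tanh\big((\pi-\beta)/\omega\big)>0.$$
In both cases there is a unique nondegenerate interior minimum $\xi_*$. It depends smoothly on $\theta$.

Now insert (9) in (2). As $n\to\infty$ through odd values, the two-step return map converges with all derivatives to an area-preserving family $F_\nu$ that does not depend on $n$. Put $\xi=\psi_1-\psi_0-\pi n$. By (5) and (6), the fixed points of $F_\nu$ solve

$$\frac{8e^{-\nu}}{\Gamma}\cosh\frac{\xi-\beta}{\omega}=a\sin\psi_0=-b\sin(\psi_0+\xi).$$

The second equality says that $e^{i\psi_0}(a+be^{i\xi})$ is real. For $0<\xi<\pi$ it has a simple root with $\sin\psi_0=b\sin\xi/|a+be^{i\xi}|>0$. The remaining equation is

$$\ln f(\xi)-\ln\Gamma-\nu=0. \tag{10}$$

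It has a fold at $(\xi_*,0)$, with solutions for $\nu>0$. By Lemma 2 and compactness, for large $n$ the true return map has an elliptic point in a small invariant disc of area at least $c$ in $(\phi,h)$. The velocity is given by (7).

In $(T^+,E)$ the disc has area at least $c\varepsilon$. Its orbits first return to a translate of $V$ after a time $2\ln(1/\varepsilon)+O(1)$. They therefore sweep an embedded invariant tube of volume at least $c\,\varepsilon\ln(1/\varepsilon)$ in the periodic extended phase space. All time slices of this tube have the same area, which gives the area bound. Multiplying by $v^2\ge c/\ln^2(1/\varepsilon)$ gives the bound on $\mathcal B$. ∎

The change $(x,t)\mapsto(-x,t+\pi/\omega)$ replaces $\theta$ by $\pi-\theta$, so every arc has a mirror image. Locating an arc requires only the minimization of one convex function, with no integration of orbits.

We next show that no mechanism of transport does better than these islands. The confinement step follows the usual KAM bound on the width of a chaotic layer; compare [11].

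**Theorem 2.** *Fix any $\omega>0$. For all sufficiently small $\varepsilon$ and all $\theta\in\Theta$:*

*(i) every unbounded orbit stays in the layer $|H_0|\le C\varepsilon$;*

*(ii) the supremum over orbits of $\limsup_{t\to\infty}|x(t)|/t$ equals $\pi/(2\ln(1/\varepsilon)+O(1))$;*

*(iii) $\mathcal B\le C\varepsilon/\ln(1/\varepsilon)$.*

*Proof.* Consider a full turn inside a cell, with $|h|=R\eta$ and $1\le\eta\le2$. If $R$ is large, $h$ keeps its sign. For $\varepsilon$ small in terms of $R$, four applications of (2) give
$$(\phi,\eta)\mapsto(\phi+\alpha-4\omega\ln\eta,\;\eta)+O(1/R)\quad\text{in }C^\ell,$$
where $\alpha$ is constant.

The Poincaré–Cartan integral has the same value on a loop and on its image. The signed area between them is therefore zero, and they meet. For a fixed large $R$, the twist theorem gives an invariant circle.

Along the turn, $H_0=E+O(\varepsilon)$ with a constant independent of $R$. The circle thus sweeps an invariant torus that goes around the cell within $R\varepsilon/2\le|H_0|\le3R\varepsilon$. This torus separates the region $|H_0|>3R\varepsilon$ from the boundary of the cell. An orbit that visits this region is confined forever, which proves (i).

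In the layer $|E|\le C\varepsilon$, so by (3) each step takes time at least $\ln(1/\varepsilon)-C$. Horizontal and vertical edges alternate, so $x$ changes by $\pi$ in absolute value every two steps. This is the upper bound in (ii).

For the lower bound, choose an odd $n$ such that $\varepsilon=\Gamma e^{\nu-\pi n/\omega}$ with $1\le\nu\le1+2\pi/\omega$. Equation (10) has a simple root in $(0,\xi_*)$. It persists for small $\varepsilon$, uniformly in $\nu$ and $\theta$, and gives an orbit of velocity $\omega/(2n)$.

Finally, the quarter-period formula shows that the layer has area $O(\varepsilon\ln(1/\varepsilon))$. Together with (i) and (ii), this gives (iii). ∎

On the arcs (9), ballistic islands therefore fill a fixed fraction of the layer, and $\mathcal B\asymp\varepsilon/\ln(1/\varepsilon)$. However, the layer contains no disc of radius greater than $C\sqrt\varepsilon$. An image filter that removes features below a fixed size must miss all but finitely many of these arcs.

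## 4 Fast waves - Dense ballistic modes

Longer staircases fill the spaces between the arcs when the frequency is high.

**Theorem 3.** *There is $\omega_0=\omega_0(\Theta)$ such that for every $\omega\ge\omega_0$ there is $\varepsilon_0>0$ with the following property. For each $\theta\in\Theta$, the flow (1) has a ballistic island for an open and dense set of $\varepsilon\in(0,\varepsilon_0)$. In particular, $\gamma=2$ on this set.*

We shall find folds arbitrarily close to any given amplitude. We use the anti-integrable viewpoint of Aubry and Abramovici [18], in which orbits are labelled by integer sequences. The overall aim is that of Newhouse's persistent tangencies [19], as used in [13]. There the main tool is a thick horseshoe, which is not directly available here because a staircase excludes half of the phase circle at every step. Instead, we treat the integer labels as real variables and then choose them one at a time, drawing alternately on the past and the future.

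Put $\delta=1/\omega$. In this section, constants depend only on $\Theta$, and $o(1)$ refers to $\delta\to0$, uniformly in all other quantities.

By (4), $\sin\theta\le a/b\le3$ for $\omega\ge1$. Divide (6) by $\min(a,b)$, rescale $r_j$ accordingly, and shift the index if necessary. Then $a_j=1$ for even $j$, while $a_j$ has a common value in $[1,C]$ for odd $j$.

After the phases are reduced modulo $2\pi$, equation (5) reads

$$r_j=\exp\big(z_j+\delta(\psi_j-\psi_{j+1})\big),\qquad z_j\in\zeta_j-\ln\varepsilon+2\pi\delta\,\mathbb Z. \tag{11}$$

The offset $\zeta_j$ is independent of $\varepsilon$ and depends on $j$ only through its parity. We call these values of $z_j$ *admissible*. For any admissible sequence, a solution of (6) is a true orbit.

Equations (6) also make sense for real $z_j$. We use the set $Z$, with the supremum norm, defined by
$$\tfrac25\le e^{z_j}\le\tfrac35\quad(j=-1,0),\qquad \delta\le e^{z_j}\le\tfrac15\quad(j\neq-1,0).$$
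For each $\omega$, choose $\varepsilon_0$ so that the $e_j$, and their derivatives up to order four in $\psi,z,\ln\varepsilon$, are at most $\delta^4$ for $z\in Z$ and $|\psi_j|\le2$.

**Lemma 3.** *Let $\delta$ be small, $z\in Z$ and $\psi_0=s\in[1,2]$. The equations $\mathcal E_j=0$, $j\ne0$, have a unique solution with $|\psi_j|\le1$ for $j\ne0$. The value $G(s,z)$ of $\mathcal E_0$ on this solution satisfies*

$$G=e^{z_{-1}}+e^{z_0}-\sin s+O(\delta)\quad\text{in }C^2. \tag{12}$$

*Let $D(z)=\min_sG(s,z)$. For $k\ge0$, put $I_k=|\partial D/\partial z_k|$ and $J_k=|\partial D/\partial z_{-k-1}|$. Then $\partial D/\partial z_i=e^{z_i}(1+O(\delta))$ for $i=-1,0$, and for $k\ge1$,*

$$\frac{I_k}{I_{k-1}}=\frac{\delta\,e^{z_k}}{a_k\cos\psi_k}\,(1+O(\delta)),\qquad
\frac{J_k}{J_{k-1}}=\frac{\delta\,e^{z_{-k-1}}}{a_k\cos\psi_{-k}}\,(1+O(\delta)), \tag{13}$$

*where the phases are evaluated at the minimizer. Moreover,*

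$$\Big|\frac{\partial\ln I_k}{\partial z_i}\Big|\le C\,\mathbf 1_{\{0\le i\le k\}}+C\delta,\qquad
\Big|\frac{\partial\ln J_k}{\partial z_i}\Big|\le C\,\mathbf 1_{\{-k-1\le i\le-1\}}+C\delta. \tag{14}$$

*Proof.* Write the equations as
$$\psi_j=\arcsin\big((r_{j-1}+r_j+e_j)/a_j\big).$$
The argument has modulus at most $4/5+O(\delta)<\sin1$. The right side depends only on $\psi_{j-1},\psi_j,\psi_{j+1}$, with derivatives $O(\delta)$. It is therefore a contraction, and the solution has bounded derivatives in $(s,z)$ up to order three. This gives (12).

By (12), $G$ has a unique minimizer $s(z)=\pi/2+O(\delta)$, and $\partial s/\partial z_i=O(\delta)$. The Neumann series of the linearized equations loses a factor $C\delta$ per site. Including the variation of $s(z)$, we obtain for $j\ne0$

$$\Big|\frac{d\psi_j}{dz_i}\Big|\le C(C\delta)^{\operatorname{dist}(j,\{i,i+1\})}+C\delta\,(C\delta)^{|j|}. \tag{15}$$

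Write $\partial_j=\partial/\partial\psi_j$. For $j\geq1$, let $\rho_j$ be the small solution of the contracting recursion
$$\rho_j=-\frac{\partial_j\mathcal E_{j-1}}{\partial_j\mathcal E_j+\rho_{j+1}\,\partial_j\mathcal E_{j+1}} .$$
We have
$$\partial_j\mathcal E_{j-1}=-\delta r_{j-1}(1+O(\delta^2)),\qquad \partial_j\mathcal E_j=-a_j\cos\psi_j+O(\delta),\qquad \partial_j\mathcal E_{j+1}=O(\delta).$$
It follows that

$$\ln|\rho_j|=\ln\delta+z_{j-1}-\ln(a_j\cos\psi_j)+\lambda_j. \tag{16}$$

Here $\lambda_j$ is a function of $\ln|\rho_{j+1}|$ and of the $\psi_i,z_i$ with $|i-j|\le2$. It is $O(\delta)$ together with its first derivatives.

Set $w_0=1$ and $w_j=\rho_1\cdots\rho_j$, and define $w_j$ for $j<0$ by the mirror recursion. By construction, $\sum_jw_j\partial_i\mathcal E_j=0$ for every $i\ne0$. Differentiate the identity $G=\sum_j w_j\mathcal E_j$ along solutions and use $G_s=0$ at the minimizer. For $k\ge0$ this gives

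$$\frac{\partial D}{\partial z_k}=w_k\Big(\frac{\partial\mathcal E_k}{\partial z_k}+\rho_{k+1}\frac{\partial\mathcal E_{k+1}}{\partial z_k}\Big)=w_k\,e^{z_k}(1+O(\delta)).$$

The last $O(\delta)$ is again a local function with derivatives $O(\delta)$. With (16), this proves the formulas for $\partial D/\partial z_0$ and $I_k/I_{k-1}$.

For (14), differentiate (16) and sum over $j$. By (15), $\sum_j|d\psi_j/dz_i|\le C$. The coupling to $\rho_{j+1}$ is contracting, so $\sum_j|d\ln|\rho_j|/dz_i|\le C$, and then $\sum_j|d\lambda_j/dz_i|\le C\delta$. Therefore
$$\ln I_k=k\ln\delta+\sum_{j=0}^kz_j-\sum_{j=1}^k\ln(a_j\cos\psi_j)+\text{remainder},$$
where every partial derivative of the remainder is $O(\delta)$, uniformly in $k$. By (15), the derivative of the cosine sum with respect to $z_i$ is $O(1)$. It is $O(\delta)$ unless $0\le i\le k$. This proves (14) for $I_k$. The left half is symmetric. ∎

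A zero of $D$ is a degenerate orbit, and we now approximate one with admissible labels. On one side alone, the influence of consecutive labels drops by a factor of order $\delta$. This is too fast for one label to correct the rounding error of the previous one. We therefore interlace the two sides, so that $I_k,J_k,I_{k+1},\dots$ decrease by factors of order $\delta^{1/2}$.

**Lemma 4.** *For small $\delta$, every $\varepsilon<\varepsilon_0$ and every $k\ge1$, there is an admissible $z\in Z$ with $|D(z)|\le(C\delta)^k$. Each coordinate of $z$ is at distance at least $c$ from the endpoints of its allowed interval.*

*Proof.* Fix admissible default values $z_j^*$ with $e^{z_j^*}=\frac1{10}+O(\delta)$, and put $\chi_k=\delta^{1/2}I_k/J_k$. We construct, by induction on $k$, admissible sequences such that

$$z_j=z_j^*\ \text{ for } j>k\text{ or }j<-k-1,\qquad \tfrac45\le\chi_k\le\tfrac54,\qquad |D|\le\mu I_k. \tag{17}$$

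Here $\mu=o(1)$ is independent of $k$. Since $I_k\le(C\delta)^k$ by (13), this gives the required bound.

*The case $k=1$.* Choose admissible values with
$$e^{z_{-1}}=\sqrt2-1+O(\delta),\qquad e^{z_0}=2-\sqrt2+O(\delta),\qquad e^{z_{-2}}=c_0\delta^{1/2}(1+O(\delta)),$$
and use defaults elsewhere. By (13),
$$\chi_1=\frac{\sqrt2}{10c_0}\,\frac{\cos\psi_{-1}}{\cos\psi_1}\,(1+o(1)).$$
Both cosines lie in $[1/2,1]$, and up to $o(1)$ they do not depend on $c_0$. So we can choose $c_0\in[c,C]$ with $\chi_1=1+o(1)$. By (12), $D=O(\delta)$.

Now shift $(z_{-1},z_0)$ by $2\pi\delta(m,m')$, with integers $|m|,|m'|\le\delta^{-1/4}$. This changes $D$ by
$$2\pi\delta(\sqrt2-1)(m+\sqrt2\,m')+O(\delta^{3/2}).$$
Because $\sqrt2$ is irrational, the numbers $m+\sqrt2\,m'$ become dense in every bounded interval as $\delta\to0$. Some shift therefore gives $D=o(\delta)$. We still have $\chi_1=1+o(1)$ by (14), and $I_1\ge c\delta$. Thus (17) holds.

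*From $k$ to $k+1$.* Let $\chi$ be the current value of $\chi_k$. We make three moves.

First, reset $z_{k+1}$ to an admissible value with $e^{z_{k+1}}=(1+O(\delta))/(10\chi)$. This is a bounded shift. By (14), $I_k$ and $J_k$ change by factors $1+O(\delta)$. By (13), $D$ changes by $O(\delta I_k)$.

Second, vary $z_k$. The function $D$ is monotone in this variable, and by (14) its slope stays comparable to $I_k$. A shift of size $O(\mu+\delta)$ reaches a zero of $D$. Take the nearest admissible value, so that $|D|\le C\delta I_k$.

Third, do the same with $z_{-k-1}$. The shift has size $O(\delta I_k/J_k)=O(\delta^{1/2})$. Afterwards, by (13),
$$|D|\le C\delta J_k\le C\delta^{3/2}I_k\le C\delta^{1/2}I_{k+1}.$$
This is the last condition in (17), provided $\mu$ was chosen at least $C\delta^{1/2}$.

The last two shifts are $o(1)$, so the three moves change $\chi_k$ only by a factor $1+o(1)$. Hence (13) gives
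$$\chi_{k+1}=\chi\,\frac{e^{z_{k+1}}}{e^{z_{-k-2}}}\,\frac{\cos\psi_{-k-1}}{\cos\psi_{k+1}}\,(1+o(1))=\frac{\cos\psi_{-k-1}}{\cos\psi_{k+1}}\,(1+o(1)).$$
At these two sites $|\sin\psi|\le2/5+o(1)$, so both cosines lie in $[0.9,1]$. Thus $\chi_{k+1}\in[4/5,5/4]$. Errors in $\chi_k$ do not accumulate, since the first move cancels them at each step.

Finally, each coordinate is assigned a value once and is later moved only by $o(1)$. The assigned values of $e^{z_j}$ are close to $\sqrt2-1$, to $2-\sqrt2$, to $c_0\delta^{1/2}$, or to a number in $[0.08,0.125]$. Every sequence used therefore stays in $Z$ with a fixed margin. ∎

*Proof of Theorem 3.* Fix $\theta\in\Theta$, $\varepsilon<\varepsilon_0$ and a large $k$. Take $z$ from Lemma 4 and put $N=k+1$. Extend $(z_j)_{-N\le j<N}$ with period $2N$ to a sequence $\hat z$. By (11), $\hat z+\nu$ is admissible for the amplitude $\varepsilon e^{-\nu}$.

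For small $\nu$, set $\psi_j=s$ at all sites $j\in2N\mathbb Z$. Solve the other equations by the contraction of Lemma 3; the solution is periodic by uniqueness. The periodic equations (6) then reduce to $\hat G(s,\nu)=0$, where, as in (12),

$$\hat G=e^\nu\,(e^{z_{-1}}+e^{z_0})-\sin s+O(\delta)\quad\text{in }C^2 .$$

In particular, $\hat G_{ss}\ge1/2$ and $\hat G_\nu\ge1/2$.

At $\nu=0$, the periodic and the original equations agree at the sites $0<|j|<N$. Differences between their solutions contract by $C\delta$ per site, so $|\hat G(s,0)-G(s,z)|\le C(C\delta)^k$. With Lemma 4, this gives
$$\big|\min_s\hat G(s,0)\big|\le C(C\delta)^k.$$

Since $\hat G_\nu\ge1/2$, the minimum vanishes at some $\nu_k$ with $|\nu_k|\le C(C\delta)^k$. The minimizer is interior and $\hat G_{ss}\hat G_\nu\ne0$, so this is a fold. Lemma 2 and (7) give an open interval of amplitudes with ballistic islands, adjacent to $\varepsilon e^{-\nu_k}$.

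Choose $\omega_0$ so that $C\delta<1$. Then $\nu_k\to0$ as $k\to\infty$. The union of these open intervals, over all $\varepsilon$ and $k$, is therefore dense in $(0,\varepsilon_0)$. ∎

The islands of Lemma 2 also survive small changes of $\theta$. Ballistic parameters thus contain an open and dense subset of the whole strip $(0,\varepsilon_0)\times\Theta$.

## 5 Conclusions

For a weak second wave, the search for ballistic staircases reduces to the folds of the phase equations (6). The shortest folds give infinitely many arcs $\varepsilon\sim\Gamma(\theta)e^{-\pi n/\omega}$ at every frequency. Their islands are optimal in speed, to leading order, and in the order of their contribution to the MSD. At high frequency, longer folds make $\gamma=2$ hold on an open and dense set of parameters. The confinement of superdiffusion to two arcs therefore describes the islands visible at a given resolution, and not the long-time dynamics.

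The results have limits. The thresholds $\varepsilon_0$ and $\omega_0$ are not explicit, so we do not reproduce the particular arcs computed in [1]. The islands of Theorem 3 may be extremely small, in which case the $t^2$ law appears only at very late times. We make no claim that the dense set has large measure. Whether density also holds at low frequency remains open.
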